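# Dissipative Dicke Model near the Tricritical Point: Proof of the First-Order Superradiance Transition, Exact Activation Exponents and Finite-Size Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective atomic decay makes the dissipative Dicke model bistable, and simulations of semiclassical Bloch equations indicate that fluctuations turn this bistability into a first-order transition. We prove that the transition occurs in the quantum master equation of the atoms, throughout an $N$-independent neighborhood of the tricritical point. A product measurement maps the dynamics exactly onto a jump equation whose rates may be negative, and we control this equation with test functions. We obtain the transition line, the exact Arrhenius exponent of the metastable phase, and the order-parameter distribution in the tricritical scaling window. The leading terms of the line, the jump and the barrier are given in closed form. The line differs from the prediction of the stochastic Bloch equations even for $N\to\infty$, and we compute the difference.

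## I. Introduction

Mean-field theory often leaves an open quantum system with two stable states and no rule for choosing between them. Rare fluctuations make the choice, and a change of the favored state is a first-order dissipative phase transition [1,2]. Theorems on the exactness of mean-field dynamics [3] cannot locate such a transition, because they take $N\to\infty$ at fixed time.

Gelhausen and Buchhold [4] showed that collective decay creates this situation in the Dicke model. They eliminated the cavity, replaced the quantum noise by Gaussian noise, and located a first-order line by simulating the resulting stochastic Bloch equations. They gave no formula for the line or the barriers. They also left open the classification of the point where the line begins, which they call bicritical and we call tricritical.

Several approaches to such problems have appeared since. Hidden time-reversal symmetry gives exact steady states for special spin models [5] and a conjecture for their switching exponents [6]. Bottleneck arguments give lower bounds on mixing times [7]. Closest to this work, Ptaszyński, Chudak and Esposito [8,9] applied a WKB ansatz to untruncated quasiprobability equations. They computed barriers numerically for other spin models and showed that Gaussian truncation can misplace a transition. As they point out, the auxiliary Hamiltonian is not convex, so the classical minimum-action principle [10] is unavailable. They select instantons by physical criteria and check them against numerics.

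Here we prove that an instanton determines both the steady state and the metastable lifetime of the model of Ref. [4] near its tricritical point, and we evaluate its action. The proof needs no exact solution, detailed balance or convexity. We know of no earlier proof of this kind.

Two ingredients are known: the representation of Lindblad dynamics by measurement probabilities [11], and the reduction of activation to one soft mode near a bifurcation [12]. We combine them through one observation. Test-function estimates require positive probabilities, but they do not require positive rates.

## II. Quantum Master Equation

As in Ref. [4], the cavity is eliminated adiabatically. Our model is the resulting equation for $N\ge\beta$ atoms,

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\gamma\Big(1-\frac\beta N\Big)\sum_i\mathcal D[\sigma_i^-]\rho+\frac{\Gamma}{N}\mathcal D[S^-]\rho+\frac{kJ}{4N}\mathcal D[\Sigma^x]\rho, \tag{1}
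$$

$$
H=\frac\omega2\Sigma^z-\frac J{4N}(\Sigma^x)^2 .
$$

Here $\mathcal D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$, $\Sigma^a=\sum_i\sigma^a_i$, $S^-=\sum_i\sigma_i^-$ and $\Gamma=\gamma\beta$. A cavity with frequency $\omega_0$, linewidth $\kappa$ and coupling $g$ gives $J=4g^2\omega_0/(\kappa^2+\omega_0^2)$ and $k=\kappa/\omega_0$.

We fix arbitrary $\omega,\gamma>0$ and $k\ge0$, and vary $(\beta,J)$. We write $(\hat x,\hat y,\hat z)=\boldsymbol\Sigma/N$. The model has the parity symmetry $(x,y,z)\to(-x,-y,z)$.

## III. Mean-Field Analysis

Let $m=(x,y,z)$, $n=1+z$ and $w=\gamma-\Gamma z$. The mean-field drift is

$$
D=\big(-wx-\omega y,\;\;(\omega+Jz)x-wy,\;\;-2\gamma n-\Gamma(x^2+y^2)-Jxy\big). \tag{2}
$$

The noise kernel $\chi$ is defined by

$$
\tfrac12\,p\cdot\chi p=\lim_{N\to\infty} N^{-1}\sum_L\gamma_L\big\langle[p\cdot\boldsymbol\Sigma,L]^\dagger[p\cdot\boldsymbol\Sigma,L]\big\rangle .
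$$

The sum runs over the jump operators in (1), with their rates $\gamma_L$, and the average is taken in a product state. This gives

$$
\chi_{xx}=2(\gamma+\Gamma z^2),\qquad \chi_{yy}=\chi_{xx}+2kJz^2,\qquad\chi_{xy}=0, \tag{3}
$$

and $\chi_{xz},\chi_{yz}$ vanish at $x=y=0$. These are the drift and kernel of Ref. [4], whose stochastic Bloch equations have the Freidlin–Wentzell Hamiltonian $\mathcal H_G=p\cdot D+\frac12p\cdot\chi p$.

With $\ell_w=(w,-\omega,0)$ we have the identity

$$
\ell_w\cdot D=xF,\qquad F=-\omega Jz-\omega^2-w^2=-\Gamma^2(n-n_-)(n-n_+). \tag{4}
$$

The fixed points are the empty state $m_0=(0,0,-1)$ and, for each positive root $n_\pm$, a pair with $x^2=2\omega n_\pm/J$ and $y=-wx/\omega$.

Put $\beta_c=\sqrt{1+\omega^2/\gamma^2}$, $\delta=1-\beta_c/\beta$, $w_0=\gamma+\Gamma$ and $J_1=(\omega^2+w_0^2)/\omega$. The roots satisfy

$$
(1-n_+)(1-n_-)=(1-\delta)^2,\qquad n_+n_-=\omega(J_1-J)/\Gamma^2 . \tag{5}
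$$

For $\delta>0$, one has $0<n_-<n_+$ between the spinodals $J_2=J_1-\Gamma^2\delta^2/\omega$ and $J_1$. The root $n_+$ describes the superradiant states and $n_-$ the saddles.

The spinodals meet at the tricritical point $\delta=0$, $J=J_1$. There $\omega^2=\Gamma^2-\gamma^2$ and $\omega J=2\Gamma w_0$. The Jacobian $A_0$ of $D$ at $m_0$ then has eigenvalues $0,-2\gamma,-2w_0$. Its right and left null vectors are

$$
e=(1,-w_0/\omega,0),\qquad \ell_0=\tfrac12(1,-\omega/w_0,0),\qquad \ell_0\cdot e=1 .
$$

We keep these vectors fixed at their tricritical values, as we do the constants

$$
\zeta=1+\beta_c+\frac{k\omega}\gamma,\qquad \Theta_0=\tfrac12\ell_0\cdot\chi\ell_0=\frac{\gamma\Gamma\zeta}{2w_0},\qquad \mu_0=\frac{\beta_c-1}{2\zeta},\qquad \vartheta=\frac{\beta_c-1}{\beta_c+1}\,\frac{k\omega}{\gamma\zeta}. \tag{6}
$$

At the tricritical point, $m_0$ is globally asymptotically stable (App. A).

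## IV. Exact Equations for the Measured Bloch Vector

Let $v_1,\dots,v_4$ be the vectors $\sqrt3(\pm1,\pm1,\pm1)$ with an even number of minus signs. The operators $E_j=\frac14(1+v_j\cdot\boldsymbol\sigma/3)$ are positive, with $\sum_jE_j=1$ and $\sum_jv_jE_j=\boldsymbol\sigma$.

Measuring every atom with $\{E_j\}$ produces a random vector $m=N^{-1}\sum_iv_{j_i}$ in a fixed tetrahedron. We denote its law in the state $\rho$ by $\mathbb P$ and its expectation by $\mathbb E$. The measurement serves only as a description of $\rho$ at a given time. Direct calculation gives

$$
\mathbb Ez=\langle\hat z\rangle,\qquad \mathbb Ex^2=\langle\hat x^2\rangle+2/N,\qquad \mathbb Ee^{i\tau x}=\langle e^{i\tau\hat x}\rangle+O(\tau^2/N). \tag{7}
$$

A function $W(m)$ corresponds to the operator $\hat W=\sum W(m)\,E_{j_1}\otimes\dots\otimes E_{j_N}$, which obeys $\|\hat W\|\le\sup|W|$.

The adjoint $\mathcal L^\dagger$ is a sum of one-atom terms and of two-atom terms with weight $1/N$. Each term preserves Hermiticity and annihilates the identity. Since the $E_j$ form a basis of the $2\times2$ matrices, each term acts on one or two outcomes as a real matrix with zero row sums. Counting the atoms and pairs with given outcomes yields $\mathcal L^\dagger\hat W=\widehat{\mathcal GW}$, where

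$$
\mathcal GW(m)=N\sum_\nu\big[r_\nu(m)+O(1/N)\big]\big[W(m+\nu/N)-W(m)\big]. \tag{8}
$$

The jumps $\nu$ range over a fixed finite set, and the $r_\nu$ are polynomials that may be negative. Thus $\partial_t\mathbb EW=\mathbb E\,\mathcal GW$ holds exactly. The associated Hamiltonian is

$$
\mathcal H(m,p)=\sum_\nu r_\nu(m)(e^{p\cdot\nu}-1)=p\cdot D+O(p^2). \tag{9}
$$

Appendix B verifies the last equality. It also gives a canonical transformation from $\mathcal H$ to a Hamiltonian $\mathcal H_W=\mathcal H_G+O(p^3)$.

We treat steady states together with time averages $\bar\rho_T=T^{-1}\int_0^T\rho_t\,dt$, where $T=e^{\alpha N}$ and $\alpha>0$. Both satisfy $\|\mathcal L\rho\|_1\le\varepsilon$, with $\varepsilon=0$ and $\varepsilon=2/T$ respectively. Hence $|\mathbb E\,\mathcal GW|\le\varepsilon\sup|W|$.

Global stability confines such states (App. A). For any neighborhood $U$ of $m_0$ there are a smaller neighborhood $U'$ and a constant $c_0>0$ such that

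$$
\mathbb P(m\notin U')\le C(\varepsilon+e^{-c_0N}),\qquad \big|\mathbb E[1_{U'}\mathcal GW]\big|\le CN(\varepsilon+e^{-c_0N})\sup_U|W| . \tag{10}
$$

This holds uniformly for parameters near the tricritical point. Throughout, $c$ and $C$ are positive constants independent of $N$.

## V. Activated Trajectories and the Non-Equilibrium Potential

Below, "smooth" means differentiable to any prescribed finite order, jointly in the variables and parameters.

Near the tricritical point, Hamilton's equations for $\mathcal H$ have a smooth invariant curve $(m_*(\xi),p_*(\xi))$ of zero energy (App. C). It is parametrized by $\xi=\ell_0\cdot(m-m_0)$ and passes through all the fixed points. Its action $\Psi(\xi)=\int_0^\xi p_*\cdot dm_*$ is even in $\xi$. Along the curve,

$$
d\Psi=\mu(n)\,(n-n_-)(n-n_+)\,dn,\qquad n=\frac{Jx^2}{2\omega}\,[1+O(F)] . \tag{11}
$$

The function $\mu$ is smooth and positive, with $\mu(0)=\mu_0$ at the tricritical point. The critical points of $\Psi$ are therefore exactly the fixed points, located at $\xi=0,\pm\xi_-,\pm\xi_+$ when these exist. In the bistable regime we define the barriers

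$$
\psi_0=\Psi(\xi_-),\qquad\psi_{Sr}=\Psi(\xi_-)-\Psi(\xi_+).
$$

We also need control away from the curve. Appendix D constructs smooth coordinates $(s,f)\in\mathbb R\times\mathbb R^2$ on a neighborhood $U$ of $m_0$, with $f=0$ and $s=\xi$ on the curve. For suitable constants $\Lambda_1,\Lambda_2>0$ and $\tilde s=s+\Lambda_1|f|^2$, they satisfy

$$
D\cdot\nabla s=-\Theta(m)\Psi'(s)+O(|f|^2), \tag{12}
$$

$$
D\cdot\nabla\big[\Psi(s)+\Lambda_2|f|^2\big]\le-c\,\big[\Psi'(s)^2+|f|^2\big], \tag{13}
$$

$$
K(m,q):=\frac{\mathcal H(m,q\nabla\tilde s)}{q}\le-c\,\big[\Psi'(\tilde s)-q\big]\quad\text{for }-q_0\le q\le\Psi'(\tilde s). \tag{14}
$$

Here $q_0>2\sup|\Psi'|$. The function $\Theta$ is continuous and positive, and equals $\Theta_0$ at $m_0$ at the tricritical point.

We fix $U$ first, and then $U'$ and $c_0$ from (10). Finally we restrict the parameters so that all fixed points lie in $U'$ and their values of $\Psi$ differ by less than $c_0$. None of these choices depends on $N$.

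## VI. Steady State and Long-Time Dynamics

We prove four statements for $(\beta,J)$ in this neighborhood of the tricritical point.

***First***, the transition is sharp. For $\delta>0$ the equation $\psi_0=\psi_{Sr}$ has a unique solution $\tilde J(\beta)\in(J_2,J_1)$. For $\delta\le0$ put $\tilde J=J_1$. Every sequence of steady states satisfies

$$
\lim_{N\to\infty}\big(\langle\hat x^2\rangle,\,1+\langle\hat z\rangle\big)=\begin{cases}(0,\,0),&J<\tilde J,\\ (2\omega n_+/J,\;n_+),&J>\tilde J.\end{cases} \tag{15}
$$

The transition is thus continuous for $\delta\le0$ and discontinuous for $\delta>0$.

***Second***, the barriers give the exact Arrhenius exponent. Let $\delta>0$, $J_2<J<J_1$ and $T=e^{\alpha N}$.

- Suppose the atoms start in the product state at the empty or a superradiant fixed point, and $\alpha>0$ is below its barrier. Then the observables (15), evaluated in $\bar\rho_T$, converge to their values at that fixed point.
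- Suppose $J\ne\tilde J$ and $\alpha>\min(\psi_0,\psi_{Sr})$. Then they converge to the stationary values (15) for every initial state.

In this sense the metastable phase lives for a time $\exp[N\min(\psi_0,\psi_{Sr})+o(N)]$.

***Third***, as $\delta\to0^+$, the line, the jump and the barrier on the line are

$$
\frac{J_1-\tilde J}{J_1-J_2}=\frac34-\frac{3}{32}(1+\vartheta)\,\delta+O(\delta^2), \tag{16}
$$

$$
n_+=\frac32\delta-\frac3{32}(3-\vartheta)\,\delta^2+O(\delta^3),\qquad \psi_0=\psi_{Sr}=\frac{\beta_c-1}{12\zeta}\,\delta^3+O(\delta^4). \tag{17}
$$

The value $3/4$ is familiar from Landau theory. The next term depends on $k=\kappa/\omega_0$, which does not appear in $D$. Hence no Maxwell construction based on the drift alone can give the line. The equal-barrier line $\tilde J_G$ of the Gaussian Hamiltonian $\mathcal H_G$ reproduces (16), but it is not exact:

$$
\frac{\tilde J-\tilde J_G}{J_1-J_2}=\frac{9(\beta_c-1)}{320\,\zeta^2}\,\delta^3\,[1+o(1)] . \tag{18}
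$$

***Fourth***, let the parameters approach the tricritical point with $N^{1/3}\delta\to t_1$ and $N^{2/3}\omega(J_1-J)/\Gamma^2\to t_2$. The stationary law of $N^{1/6}\sqrt{J/2\omega}\;\hat x$ then converges, together with its second moment, to the law with density

$$
P(X)\propto e^{-\Phi(X)},\qquad\Phi(X)=\mu_0\big(\tfrac13X^6-t_1X^4+t_2X^2\big). \tag{19}
$$

In particular $N\langle\hat x^2\rangle$, which sets the photon number of the eliminated cavity, grows as $N^{2/3}$. This is a non-equilibrium quantum counterpart of the limit laws of Ellis and Newman [13].

### Concentration and comparison of fixed points

For a smooth, $N$-independent $W$, Eq. (8) gives $\mathcal GW=D\cdot\nabla W+O(1/N)$. Equations (10) and (13) therefore imply

$$
\mathbb E\big[1_{U'}\big(\Psi'(s)^2+|f|^2\big)\big]\le C/N . \tag{20}
$$

So $\mathbb P$ concentrates on the fixed points, and it remains to compare their weights.

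Let $a<b$ be critical points of $\Psi$, and let $\eta>0$ be small. Define $\phi$ by $\phi(a)=\Psi(a)$, with $\phi'=\Psi'-\eta$ on $[a,b]$ and $\phi'=\min(\Psi'-\eta,0)$ beyond $b$. Then $\phi'$ is Lipschitz, $\phi\le\Psi$, and $\phi\le\Psi_{\max}:=\max_{[a,b]}\Psi$.

Our test function is modeled on the scale function of a one-dimensional diffusion:

$$
W(m)=\int_a^{\max(a,\tilde s(m))}e^{N\phi(\tau)}\,d\tau\quad\text{on }U,\qquad W=0\quad\text{elsewhere}. \tag{21}
$$

Consider $m\in U'$. If $\tilde s>a+C/N$, expansion of $\phi$ over one jump gives

$$
N\big[W(m+\nu/N)-W(m)\big]=e^{N\phi(\tilde s)}\Big[\frac{e^{\phi'\,\nu\cdot\nabla\tilde s}-1}{\phi'}+O(1/N)\Big].
$$

Hence $\mathcal GW=e^{N\phi(\tilde s)}[K(m,\phi'(\tilde s))+O(1/N)]$. If $\tilde s\le a+C/N$, then $|\mathcal GW|\le Ce^{N\Psi(a)}$. By (14), for large $N$,

$$
\mathcal GW\le Ce^{N\Psi(a)}-c\eta\,e^{N\phi(\tilde s)}1_{\tilde s\ge a}\quad\text{on }U'. \tag{22}
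$$

We now average (22), using only $\mathbb P\ge0$. We have $\sup W\le Ce^{N\Psi_{\max}}$, and $\phi\ge\Psi(b)-C\eta$ within $2\eta$ of $b$. With (10), this gives

$$
\mathbb P\big(m\in U',|\tilde s-b|\le\eta\big)\le C_\eta Ne^{CN\eta}\Big[e^{-N[\Psi(b)-\Psi(a)]}+(\varepsilon+e^{-c_0N})\,e^{N[\Psi_{\max}-\Psi(b)]}\Big]. \tag{23}
$$

The constant in the exponent does not depend on $\eta$. Parity gives the corresponding bound for $b<a$.

### The first statement

Take $\varepsilon=0$, and let $a$ be a fixed point at which $\Psi$ is smallest. Recall that $\Psi_{\max}-\Psi(b)<c_0$. For small $\eta$, Eq. (23) then shows that every fixed point with $\Psi(b)>\Psi(a)$ has vanishing weight. Outside the bistable regime, (15) now follows from (7) and (11).

Inside it, the sign of $\Psi(\xi_+)=\psi_0-\psi_{Sr}$ decides. The ratio $\tau=n_-/n_+$ decreases from $1$ to $0$ as $J$ increases from $J_2$ to $J_1$. By (5), $n_+=2\delta/(1+\tau)+O(\delta^2)$ and $J$ are smooth functions of $(\tau,\delta)$. Equation (11) gives

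$$
\frac{\Psi(\xi_+)}{\mu(0)n_+^3}=\int_0^1(u-\tau)(u-1)\frac{\mu(n_+u)}{\mu(0)}\,du=\frac{3\tau-1}6+O(\delta).
$$

The $\tau$-derivative of the error is also $O(\delta)$. There is thus exactly one zero, and $\Psi(\xi_+)<0$ precisely when $J>\tilde J$. This proves (15).

### The second statement

For the second part, use (23) with $\varepsilon=2e^{-\alpha N}$ and the same choice of $a$. The difference $\Psi_{\max}-\Psi(b)$ is zero if $b$ is a saddle. It equals $\min(\psi_0,\psi_{Sr})<\alpha$ if $b$ is a metastable minimum. Both therefore have vanishing weight.

For the first part, let $a$ be the initial minimum and $\psi$ its barrier. By parity it suffices to exclude the fixed points to the right of $a$, if there are any. Let $b$ be the first of them, which is a saddle. By (22),

$$
\partial_t\mathbb E_tW\le Ce^{N\Psi(a)}+CNe^{N\Psi(b)}\,\mathbb P_t(m\notin U').
$$

The initial outcomes are independent and bounded, so the event $\tilde s>(a+b)/2$ is exponentially unlikely at $t=0$. Hence $\mathbb E_0W\le Ce^{N[\Psi(b)-c']}$, with $c'>0$ independent of $\eta$. Appendix A gives

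$$
\int_0^t\mathbb P_{t'}(m\notin U')\,dt'\le C(e^{-c'N}+te^{-c_0N}). \tag{24}
$$

Finally, $W\ge\eta\,e^{N[\Psi(b)-C\eta]}$ wherever $\tilde s\ge b-\eta$ in $U$. Markov's inequality yields

$$
\mathbb P_t(m\in U,\ \tilde s\ge b-\eta)\le C_\eta Ne^{CN\eta}\big[e^{-c'N}+te^{-N\psi}+te^{-c_0N}\big].
$$

Since $\alpha<\psi<c_0$, the right side tends to zero uniformly in $t\le T$ when $\eta$ is small. Averaging over $t$ and using (20) completes the proof.

### The third statement

The barriers may be computed with $\mathcal H_W$. For this Hamiltonian, App. C gives $\mu'(0)/\mu(0)=1-\vartheta$ at the tricritical point. The condition $\Psi(\xi_+)=0$ becomes

$$
n_-=\frac{\int_0^{n_+}n(n_+-n)\mu\,dn}{\int_0^{n_+}(n_+-n)\mu\,dn}=\frac{n_+}3+\frac{1-\vartheta}{18}\,n_+^2+O(\delta^3).
$$

The first relation in (5) now gives the jump in (17). The second gives $(J_1-\tilde J)/(J_1-J_2)=n_+n_-/\delta^2$, which is (16). The barrier is

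$$
\psi_0=\mu_0\int_0^{n_+/3}\Big(n-\frac{n_+}3\Big)(n-n_+)\,dn+O(\delta^4)=\frac{\mu_0\delta^3}6+O(\delta^4).
$$

Equation (18) is derived at the end of App. C.

### The fourth statement

For steady states, the constant in (20) is uniform in the parameters. Apply (10) to $W=s^2$ and use (12) and (20). This gives $\mathbb E[1_{U'}\Theta\,s\Psi'(s)]\le C/N$.

In the scaling window, $N^{1/3}(n_++n_-)\to2t_1$ and $N^{2/3}n_+n_-\to t_2$. Equation (11) and Young's inequality then give $\Theta\,s\Psi'(s)\ge cs^6-C/N$. So $X=N^{1/6}\sqrt{J/2\omega}\,s$ has a bounded sixth moment on $U'$. Moreover $N\Psi(s)\to\Phi(X)$ locally uniformly, together with the first derivative.

For smooth, compactly supported $h$, expand (8) to second order and use (12):

$$
N^{2/3}\,\mathcal Gh(X)=\frac{J\Theta_0}{2\omega}\big[h''(X)-\Phi'(X)h'(X)\big]+o(1)+O\big(|f|+N^{5/6}|f|^2\big).
$$

The mean of the last term tends to zero by (20). Every limit law therefore satisfies $(P'+\Phi'P)'=0$ as a distribution. The only non-negative solutions are multiples of $e^{-\Phi}$.

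The sixth-moment bound gives convergence of the second moment. Since $x=s[1+o(1)]+O(|f|)$, Eqs. (7) and (20) transfer both conclusions to $\hat x$.

## VII. Outlook

Near the tricritical point, the first-order transition proposed in Ref. [4] is a property of the quantum master equation, and one instanton curve fixes its location and time scale. The proof uses little about the model beyond global stability, a single soft mode and $\Theta_0>0$. It should therefore extend to other infinite-range Lindbladians.

The result has two limits. We have not treated cavity retardation, and we have not estimated the size of the parameter neighborhood. In particular, we make no claim about the transition at the value $\beta=40$ simulated in Ref. [4].

The one-mode picture must in fact fail at large $\beta$. At $J=J_2$, the Jacobian of (2) at the superradiant point has the characteristic polynomial

$$
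\lambda\big[\lambda^2+2\gamma(2+\beta_c)\lambda+4\gamma^2(1+2\beta_c-\beta)\big].
$$

A second mode softens at $\beta=2\beta_c+1$. Beyond this value the superradiant fixed point is unstable just above $J_2$, so it is not attractive throughout the spinodal interval. Following the transition line into that regime remains open.

## Appendix A: Global Stability and Confinement

Take the tricritical parameters. On all of $\mathbb R^3$, Eq. (2) gives

$$
\partial_t|m|^2=2\gamma(1-|m|^2-n^2).
$$

Every forward orbit is therefore bounded, and its limit set $\Omega$ is a compact invariant subset of the Bloch ball.

In the ball, for $z\ge1/\beta$, we use $J/2-\Gamma=\Gamma(w_0/\omega-1)>0$ to find

$$
\dot z\le n\big[-2\gamma+(J/2-\Gamma)(1-1/\beta)\big]=n(\omega-\Gamma-\gamma)<0 .
$$

Since $\dot z=0$ where $z$ is largest on $\Omega$, it follows that $w=\gamma(1-\beta z)>0$ on $\Omega$. Next, $Q=w_0^2x^2+\omega^2y^2$ obeys

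$$
\dot Q=-2w\,(w_0x+\omega y)^2 .
$$

So $Q$ is eventually non-increasing along the orbit, and it is constant on $\Omega$. Thus $w_0x+\omega y=0$ on $\Omega$, and $x$ is constant along each orbit in $\Omega$. This forces $0=\dot x=\Gamma nx$.

In the ball, $n=0$ implies $x=0$. Hence $x=y=0$ on $\Omega$, and $\dot n=-2\gamma n$ gives $\Omega=\{m_0\}$. Lyapunov stability follows from $\dot Q\le0$ and $\dot n=-2\gamma n+O(Q)$ near $m_0$.

The converse Lyapunov theorem [14] now provides a smooth $V\ge0$ that vanishes only at $m_0$ and has $D\cdot\nabla V<0$ elsewhere. Choose $V_1$ so that $U'=\{V<V_1\}$, taken within the tetrahedron, has its closure in $U$. By compactness, $D\cdot\nabla V\le-c$ on $\{V\ge V_1/2\}$ for all nearby parameters. Set

$$
W_0=(N\theta)^{-1}\ln\big(1+e^{N\theta(V-V_1)}\big).
$$

This function is non-negative and bounded uniformly in $N$. The logarithmic derivative of $dW_0/dV$ is at most $N\theta$, so

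$$
\mathcal GW_0=\frac{D\cdot\nabla V+O(\theta+1/N)}{1+e^{-N\theta(V-V_1)}}\le-c\,1_{m\notin U'}+Ce^{-c_0N}
$$

for small fixed $\theta$, with $c_0=\theta V_1/2$.

Averaging gives the first bound in (10). For the second, extend $W$ by zero outside $U$ and use $|\mathcal GW|\le CN\sup|W|$ outside $U'$.

A product state with Bloch vector in $U'$ has $\mathbb E_0W_0\le Ce^{-c'N}$ by Hoeffding's inequality. Integrating the bound on $\mathcal GW_0$ in time then gives (24).

## Appendix B: Relation to the Gaussian Hamiltonian

The function $e^{Np\cdot m}$ corresponds to the operator $M^{\otimes N}$, where $M=\sum_je^{p\cdot v_j}E_j$. Let $\pi_j=\frac14(1+v_j\cdot m/3)$ be the outcome frequencies. Define a Hermitian matrix $\varrho$ by $\operatorname{tr}\varrho E_j=\pi_je^{-p\cdot v_j}$. Then $\operatorname{tr}\varrho M=1$ and $\operatorname{tr}(\varrho\,dM)=m\cdot dp$. The law of large numbers for the weights $\pi_j$ gives

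$$
\mathcal H(m,p)=\lim_{N\to\infty}N^{-1}\operatorname{tr}\big[\varrho^{\otimes N}\mathcal L^\dagger M^{\otimes N}\big].
$$

Write $M=\exp(u+p'\cdot\boldsymbol\sigma)$, so that $u=O(p^2)$ and $p'=p+O(p^2)$. Define $m'=\operatorname{tr}(\varrho\,\partial M/\partial p')$ at fixed $u$. Then

$$
m\cdot dp=m'\cdot dp'+du .
$$

The map $(m,p)\mapsto(m',p')$ is thus canonical, and $m'=m+O(p)$. It preserves $\int p\cdot dm$ between points with $p=0$. We call the transformed Hamiltonian $\mathcal H_W$ and drop the primes.

Let $\bar m$ be the Bloch vector of $\bar\varrho=M^{1/2}\varrho M^{1/2}$. Duhamel's formula shows that the components parallel and perpendicular to $p$ are

$$
\bar m_\parallel=m_\parallel,\qquad\bar m_\perp=m_\perp\,|p|/\sinh|p| .
$$

With $O_\pm=e^{\pm p\cdot\boldsymbol\Sigma/2}Oe^{\mp p\cdot\boldsymbol\Sigma/2}$, we have

$$
\mathcal H_W=\lim_{N\to\infty}\frac1N\Big\langle i(H_--H_+)+\sum_L\gamma_L\big[2(L_+)^\dagger L_+-(L^\dagger L)_+-(L^\dagger L)_-\big]\Big\rangle_{\bar\varrho^{\otimes N}} .
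$$

The first-order term is $p\cdot D$. At second order the Hamiltonian part vanishes, and each bracket equals $[p\cdot\boldsymbol\Sigma,L]^\dagger[p\cdot\boldsymbol\Sigma,L]$. Hence $\mathcal H_W=\mathcal H_G+O(p^3)$, which also proves (9).

At the tricritical point, $D(m_0)=0$ and $A_0^T\ell_0=0$. It follows that $\mathcal H(m_0,q\ell_0)=\Theta_0q^2+O(q^3)$ in either set of coordinates.

We need the cubic term for $p=q\,e_1$, with $e_1=(\cos\varphi,\sin\varphi,0)$. Let $e_2=(-\sin\varphi,\cos\varphi,0)$, $m_{1,2}=m\cdot e_{1,2}$, $S=\sinh q$ and $C=\cosh q$. Using $(\sigma^2)_+=C\sigma^2+iS\sigma^z$ and $(\sigma^z)_+=C\sigma^z-iS\sigma^2$, we obtain

$$
\begin{aligned}
\mathcal H_W={}&-\omega\bar m_2S+J\bar zS\sin\varphi\,(\bar m_1\cos\varphi-\bar m_2C\sin\varphi)+\gamma(S^2-\bar m_1SC)\\
&+\Gamma(\bar m_1\bar zS+\bar z^2S^2)+kJ\bar z^2S^2\sin^2\varphi .
\end{aligned}
$$

In terms of $m$, the cubic part is $-\frac13q^3(2\gamma m_1+Jzm_2\sin^2\varphi)$.

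At the tricritical point, take $e_1\parallel\ell_0$ and $m=m_0+\xi e$. Then $J\sin^2\varphi=\omega$, $\omega m_2=-\gamma m_1$, $m_1=\xi/|\ell_0|$ and $|\ell_0|^2=\Gamma/2w_0$. Therefore

$$
(\mathcal H_W-\mathcal H_G)(m_0+\xi e,\,q\ell_0)=-\frac{\gamma\Gamma}{2w_0}\,\xi q^3+O(q^4)=-\frac{\Theta_0}{\zeta}\,\xi q^3+O(q^4). \tag{B1}
$$

## Appendix C: Construction and Evaluation of the Potential

The construction applies to any smooth, parity-symmetric Hamiltonian $p\cdot D+O(p^2)$ with the above value of $\Theta_0$. This includes $\mathcal H$, $\mathcal H_W$ and $\mathcal H_G$.

### 1. The invariant curve

Write $p=q\ell$ with $\ell\cdot e=1$. The function $\mathcal K(m,\ell,q)=\mathcal H(m,q\ell)/q$ is smooth at $q=0$. Hamilton's equations become

$$
\dot m=\mathcal H_p(m,q\ell),\qquad\dot q=-q\,e\cdot\nabla_m\mathcal K,\qquad\dot\ell=-\nabla_m\mathcal K+(e\cdot\nabla_m\mathcal K)\,\ell . \tag{C1}
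$$

They imply $\dot{\mathcal K}=(e\cdot\nabla_m\mathcal K)\mathcal K$, so the surface $\mathcal K=0$ is invariant.

At $(m_0,\ell_0,0)$ and the tricritical parameters, $\partial_q\mathcal K=\Theta_0>0$, while the derivatives in $m$ and $\ell$ vanish. The surface is therefore a graph $q(m,\ell)$ with zero gradient at that point.

The linearized flow of $(m,\ell)$ is block triangular. Its diagonal blocks are $A_0$ and the restriction of $-A_0^T$ to $e^\perp$, so its eigenvalues are $0,\pm2\gamma,\pm2w_0$.

The center manifold theorem [15] provides a locally invariant curve tangent to the null direction. The curve depends smoothly on the parameters, contains every orbit that stays nearby for all times, and can be chosen to respect parity. On it $x,y,q,\ell_z$ are odd in $\xi$, while $z,\ell_x,\ell_y$ are even.

The canonical map of App. B extends smoothly to $(m,\ell,q)$. It carries the orbits between fixed points for $\mathcal H$ to those for $\mathcal H_W$. The two Hamiltonians therefore have the same barriers.

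### 2. Proof of Eq. (11)

On the curve, $\ell\cdot\dot m=\partial_q(q\mathcal K)=q\,\partial_q\mathcal K$. Hence

$$
\dot\xi=\frac{q\,\partial_q\mathcal K}{\ell\cdot m_*'},\qquad\Psi'=q\,\ell\cdot m_*' . \tag{C2}
$$

Since $D=\dot m-q\int_0^1\mathcal H_{pp}(m,\tau q\ell)\,\ell\,d\tau$, we can write $D=qB$ with a smooth vector $B$. Its component $B_z$ is odd. At $\xi=0$ and the tricritical parameters, $\ell_0\cdot B=\Theta_0-2\Theta_0=-\Theta_0$. Equation (4) then gives

$$
q=\frac{xF}{\ell_w\cdot B},\qquad\ell_w\cdot B=-2w_0\Theta_0+o(1).
$$

It follows that $D_x=O(\xi F)$ and $D_z=O(\xi^2F)$. The first estimate gives $y=-(wx/\omega)[1+O(F)]$. Insert this in the second and use the identity $\omega Jw-\Gamma(\omega^2+w^2)=\gamma\omega J+\Gamma F$. The result is $n=(Jx^2/2\omega)[1+O(F)]$.

Each $O(F)$ in these two formulas is $F$ times a smooth even function of $\xi$. Smooth even functions of $\xi$ are smooth functions of $\xi^2$ [16], and hence of $n$. This proves (11), with tricritical value

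$$
\mu(0)=\frac{\Gamma^2\omega}{2w_0\Theta_0J}=\mu_0 .
$$

The curve attains every small positive root $n_\pm$, and $D=qB=0$ there. It therefore contains all the fixed points.

### 3. The slope of $\mu$

Take the tricritical parameters, so that $F=-\Gamma^2n^2$ and $q$ is of order $\xi^5$. Equations (C1) and (C2) give $e\cdot\nabla_m\mathcal K=O(\xi^4)$ and $\dot\ell=O(\xi^5)$. Thus $A^T\ell=O(\xi^4)$, where $A$ is the Jacobian of $D$. The $y$ and $z$ components read

$$
\omega\ell_x+w\ell_y+(Jx+2\Gamma y)\ell_z=O(\xi^4),\qquad \Gamma x\ell_x+(Jx+\Gamma y)\ell_y-2\gamma\ell_z=O(\xi^4).
$$

Here $Jx+2\Gamma y=O(\xi^3)$ and $\ell_z=O(\xi)$. The first equation gives $(\ell_x,\ell_y)\propto(w,-\omega)+O(\xi^4)$, and the second then gives $\ell_z=O(\xi^3)$.

For $\mathcal H_W$, the condition $\mathcal K=0$ means $q=-2\,\ell\cdot D/(\ell\cdot\chi\ell)+O(q^2)$. Consequently

$$
d\Psi=-\frac{2xF\,\ell_w\cdot dm}{\ell_w\cdot\chi\ell_w}\,[1+O(n^2)] .
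$$

To the same relative accuracy,

$$
x\,\ell_w\cdot dm=d(wx^2)=\frac{2\omega}J(w_0-2\Gamma n)\,dn .
$$

Using (3) and $w^2+\omega^2=\omega J(1-n)+O(n^2)$, we find

$$
\mu(n)=\frac{2\Gamma^2(w_0-2\Gamma n)}{J^2(1-n)\big[\gamma+\Gamma(1-n)^2+k\omega(1-n)\big]}+O(n^2).
$$

Its logarithmic derivative at $n=0$ is

$$
1-\frac{2\Gamma}{w_0}+\frac{2\Gamma+k\omega}{w_0+k\omega}=1-\vartheta .
$$

### 4. The shift of the line

Interpolate with $\mathcal H_\lambda=\mathcal H_G+\lambda(\mathcal H_W-\mathcal H_G)$, $0\le\lambda\le1$. The construction is smooth in $\lambda$ and, by compactness, uniform in it. Each $\mathcal H_\lambda$ has an equal-barrier line, on which $n_+\simeq3\delta/2$ and $n_-\simeq n_+/3$.

The fixed points do not depend on $\lambda$, and $\mathcal H_\lambda=0$ on the curve. Hamilton's equations therefore give $\partial_\lambda\Psi(\xi_+)=-\int_0^{\xi_+}\partial_\lambda\mathcal H_\lambda\,d\xi/\dot\xi$.

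Along the curve, the coefficient of $q^3$ in $\partial_\lambda\mathcal H_\lambda$ is odd in $\xi$. Its tricritical slope is given by (B1), because $m_*'(0)=e$ and $\ell'(0)=0$ there. The $O(q^4)$ term is negligible, since $q=O(\xi\delta^2)$. Up to factors $1+o(1)$,

$$
\partial_\lambda\Psi(\xi_+)=\frac1\zeta\int_0^{\xi_+}\xi\,\Psi'^2\,d\xi=\frac{2\mu_0^2}\zeta\int_0^{n_+}n\Big(n-\frac{n_+}3\Big)^2(n-n_+)^2\,dn=\frac{\mu_0^2n_+^6}{135\,\zeta}.
$$

Equations (5) and (11) also give $\partial_J\Psi(\xi_+)=-(\omega/\Gamma^2)\mu_0n_+[1+o(1)]$. Along the equal-barrier line, therefore,

$$
\frac{dJ}{d\lambda}=\frac{\Gamma^2}\omega\,\frac{9\mu_0}{160\,\zeta}\,\delta^5\,[1+o(1)] .
$$

Integrating over $\lambda$ and dividing by $J_1-J_2$ gives (18).

## Appendix D: Coordinates Adapted to the Invariant Curve

We work with $\mathcal H$. For $m$ near $m_0$, put $\xi=\ell_0\cdot(m-m_0)$ and

$$
f=m-m_*(\xi),\qquad s=\xi+\frac{\ell(\xi)\cdot f}{\ell(\xi)\cdot m_*'(\xi)} .
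$$

The vector $f$ lies in the plane $\ell_0^\perp$. We give this plane the norm in which the two stable eigenvectors of $A_0$ are orthonormal.

Let $\mathcal S(m)=\Psi(s(m))$. On the curve, $\nabla s=\ell/(\ell\cdot m_*')$, so $\nabla\mathcal S=p_*$. Hence $\mathcal H(m,\nabla\mathcal S)$ vanishes there. So does its gradient, which equals

$$
\mathcal H_m+(\nabla^2\mathcal S)\,\mathcal H_p=\mathcal H_m+\dot p_*=0 .
$$

We may divide by $\Psi'(s)$, since the quotient is smooth and the zeros of $\Psi'$ are isolated. This gives

$$
K_0(m):=\frac{\mathcal H(m,\Psi'(s)\nabla s)}{\Psi'(s)},\qquad|K_0|\le C_1|f|^2 . \tag{D1}
$$

The function $q\mapsto\mathcal H(m,q\nabla s)/q$ equals $D\cdot\nabla s$ at $q=0$ and $K_0$ at $q=\Psi'(s)$. Its mean slope $\Theta(m)$ between these values is close to $\Theta_0$. This proves (12).

The vector field $Z=\mathcal H_p(m,\nabla\mathcal S)$ is tangent to the curve. At the tricritical point its Jacobian at $m_0$ is $A_0$, because $\Psi'(0)=\Psi''(0)=0$. The stable eigenvalues of $A_0$ are at most $-2\gamma$. By continuity, on a small $U$ and for nearby parameters,

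$$
Z\cdot\nabla|f|^2\le-2\gamma|f|^2 . \tag{D2}
$$

Since $D=Z+O(|\Psi'|)$, the left side of (13) is at most

$$
-\tfrac12\Theta_0\Psi'^2+C|\Psi'||f|^2-2\gamma\Lambda_2|f|^2+C\Lambda_2|\Psi'||f| .
$$

Choose $\Lambda_2$ small, and then shrink the neighborhoods so that $|\Psi'|$ is small. This proves (13).

Finally, replace $s$ by $\tilde s=s+\Lambda_1|f|^2$ and expand:

$$
K\big(m,\Psi'(\tilde s)\big)=K_0+\Lambda_1Z\cdot\nabla|f|^2+O\big((\Lambda_1^2\sup|\Psi'|+\Lambda_1\sup|\Psi''|)\,|f|^2\big).
$$

Take $\Lambda_1=C_1/\gamma$. By (D1) and (D2), the first two terms sum to at most $-C_1|f|^2$. Both suprema tend to zero as the neighborhoods shrink, so $K(m,\Psi'(\tilde s))\le0$.

By continuity, $\partial_qK\ge\Theta_0/2$ for $|q|\le q_0$, with a fixed $q_0>0$. A last shrinking ensures $2\sup|\Psi'|<q_0$. This proves (14).
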